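# The log-determinant of a random Gram matrix with a variance profile: a central limit theorem down to the hard edge

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hachem, Loubaton and Najim proved a central limit theorem for $\log\det(YY^*+\rho I)$, where $Y$ has a variance profile, the entries have eight moments, and $\rho>0$ is fixed. We prove it under a fourth-moment condition and give the bias in closed form. For profiles bounded above and below, we prove it for every bounded sequence $\rho=\rho_n\ge0$, including square matrices with $\rho=0$. This yields Girko's logarithmic law for matrices with unequal variances. It also proves, in sharp form and under bounded fourth moments, a conjecture of Costello and Vu on random determinants and permanent estimators.

## 1. Introduction

### 1.1 Previous results

Let $Y$ be an $N\times n$ matrix with independent centered entries, and put $L(\rho)=\log\det(YY^*+\rho I_N)$.

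*Unequal variances, fixed $\rho>0$.* Hachem, Loubaton and Najim [1] proved a CLT for $L(\rho)$ when the standardized entries are i.i.d., complex, and have eight moments. Non-centered matrices with a separable profile are treated in [2]. Wang, Pan and Jiang [3] treat general profiles, sparse entries and analytic test functions under $8+\varepsilon$ moments. None of these results lets the singularity of the logarithm approach the spectrum. The local law of Alt, Erdős and Krüger [4] covers the hard edge, but it loses factors $n^\varepsilon$, which exceed the fluctuations of $L$.

*Equal variances, $\rho=0$, $N=n$.* Girko's logarithmic law was proved by Nguyen and Vu [5] under subexponential tails, and by Bao, Pan and Zhou [6] under bounded fourth moments. Liu, Shao, Shi and Xu [7] obtained sharp moment conditions and rates. All three papers assume equal variances.

*Unequal variances, $\rho=0$, $N=n$.* Here I know only of concentration bounds. For variances bounded above and below, $|\det Y|^2$ is typically within a factor $e^{o(n)}$ of its mean for Gaussian entries [8]. Costello and Vu [9] improved this to $\exp(O(n^{2/3}\log n))$ for bounded or Gaussian entries. Rudelson and Zeitouni [10] obtained subexponential bounds for Gaussian matrices whose profiles may have zeros. Costello and Vu conjectured that the factor is $n^{O(1)}$ [9, Conjecture 1.4].

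### 1.2 Results

Fix $K\ge1$. Constants $c,C$, and those implicit in $\asymp$ and $O(\cdot)$, depend only on $K$. All other data may depend on $n$, which is taken large.

Let $n/K\le N\le n$; the case $N>n$ follows by transposition. Let $Y_{ij}=\sqrt{s_{ij}}\,X_{ij}$, where the $X_{ij}$ are independent and
$$\mathbb EX_{ij}=0,\qquad \mathbb E|X_{ij}|^2=1,\qquad \mathbb E|X_{ij}|^4\le K .$$
Either all $X_{ij}$ are real ($\beta=1$), or they are complex with $\mathbb EX_{ij}^2=0$ ($\beta=2$). Put
$$\kappa_{ij}=\mathbb E|X_{ij}|^4-1-\frac2\beta,\qquad \omega=\max_{i,j}\mathbb E\Big[|X_{ij}|^4\min\Big(1,\frac{|X_{ij}|^2}{n}\Big)\Big].$$
If the entries have one fixed law with a finite fourth moment, then $\omega\to0$. We assume one of the following.

* **(A)** $1/(Kn)\le s_{ij}\le K/n$, and $0\le\rho\le K$.
* **(B)** $0\le s_{ij}\le K/n$, $\sum_{i,j}s_{ij}\ge n/K$, and $1/K\le\rho\le K$.

For any nonnegative matrix $(w_{ij})$, the system
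$$\frac1{p_i}=1+\sum_jw_{ij}q_j,\qquad \frac1{q_j}=1+\sum_iw_{ij}p_i\tag{1}$$
has a unique positive solution, which depends smoothly on the $w_{ij}$. Indeed, $(\log p,\log q)$ is the critical point of
$$\sum_i(e^{a_i}-a_i)+\sum_j(e^{b_j}-b_j)+\sum_{i,j}w_{ij}e^{a_i+b_j},$$
a coercive function with positive definite Hessian. The matrix $F_{ij}=p_iw_{ij}q_j$ has row sums $1-p_i$ and column sums $1-q_j$, so $\|F\|<1$.

Set $\hat\rho=\max(\rho,n^{-2})$, solve (1) with $w_{ij}=s_{ij}/\hat\rho$, and define
$$V=N\log\hat\rho-\sum_i\log p_i-\sum_j\log q_j-\sum_i(1-p_i),\qquad \mathcal V=-\log\det(I-F^TF),$$
$$\Theta^2=\frac2\beta\mathcal V+\sum_{i,j}\kappa_{ij}F_{ij}^2,\qquad \mathcal B=\frac{\mathcal V-\Theta^2}{2},\qquad m=n-N+n\sqrt{\hat\rho}\ \ge1 .$$

**Theorem 1.** Assume (A) or (B).

1. We have $\Theta^2\ge c$ and $\Theta^2=\frac2\beta\log(n/m)+O(1)$.
2. If $\omega\to0$ or $m/n\to0$, then
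$$\frac{L(\rho)-V-\mathcal B}{\Theta}\Longrightarrow\mathcal N(0,1).$$
3. If $\rho\ge n^{-2}$, then $|\mathbb EL(\rho)-V-\mathcal B|\le C(m^{-1/4}+\omega^{1/2})$.

The matrix $A_n$ of [1] equals $\operatorname{diag}(q)F^TF\operatorname{diag}(q)^{-1}$. Thus case (B) contains the CLT of [1], with four moments in place of eight. The bias, given in [1] as an integral of solutions of linear systems, becomes $-\frac\kappa2\operatorname{tr}A_n$.

Case (A) is the main new result. It covers the whole transition from bounded variance to variance $\frac2\beta\log n$, with no relation required between $\rho$ and $n-N$. Its endpoint is the following.

**Theorem 2.** Let $W$ be $n\times n$ with independent centered entries, either real ($\beta=1$) or complex with $\mathbb EW_{ij}^2=0$ ($\beta=2$). Suppose that $\Gamma_{ij}=\mathbb E|W_{ij}|^2\in[1/K,K]$ and $\mathbb E|W_{ij}|^4\le K$. Then
$$\frac{\log|\det W|^2-\log\operatorname{per}\Gamma+\beta^{-1}\log n}{\sqrt{(2/\beta)\log n}}\Longrightarrow\mathcal N(0,1).$$

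Since $\mathbb E|\det W|^2=\operatorname{per}\Gamma$, in the real case
$$(\det W)^2=n^{-1+o(1)}\,\mathbb E(\det W)^2$$
with probability tending to one. The Cauchy–Schwarz and Markov inequalities then give $|\det W|=n^{O(1)}\mathbb E|\det W|$ as well.

These are the two assertions of the Costello–Vu conjecture, here under bounded fourth moments. This covers the Godsil–Gutman (random sign) and Barvinok (Gaussian) permanent estimators. The conjecture as worded assumes only bounds on the variances, but some further condition is necessary: unit-variance entries that vanish with probability $1-n^{-3}$ give $W=0$ with probability tending to one.

### 1.3 Method

We reveal the rows one at a time, as in Girko's martingale method, and replace the unrevealed rows by a deterministic diagonal matrix. This is a discrete relative of the method of characteristics [11]. It gives an exact identity, (12) below, in which resolvent errors cancel to first order. A modest local law then suffices, and we prove one using only four moments.

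The local law uses monotonicity in the spectral parameter, as in [12], and a second-moment form of fluctuation averaging [13]. The telescoping of the variance follows [1]. The use of the Berry–Esseen theorem in Section 5 follows [14].

## 2. Quadratic forms

We write $\|\cdot\|_r$ for the $L^r$ norm and put $\varphi(t)=\min(t^2,|t|^3)$. Note that $\varphi(s+t)\le8\varphi(s)+8\varphi(t)$.

**Lemma 3.** Let $X,X'$ be independent row vectors of length at most $n$, with entries as in Section 1.2. Let $M$ be deterministic and Hermitian (real if $\beta=1$), and put $\xi=XMX^*-\operatorname{tr}M$. Then
$$\mathbb E\xi^2=\frac2\beta\operatorname{tr}M^2+\sum_j\kappa_jM_{jj}^2\le C\operatorname{tr}M^2,\tag{2}$$
$$\mathbb E\varphi(\xi)\le C(\operatorname{tr}M^2)^{3/2}+C\,\frac{\omega+1/n}{n^2}\sum_j(1+n|M_{jj}|)^3.\tag{3}$$
For any deterministic matrix $A$, $\|XAX'^*\|_4\le C(\operatorname{tr}AA^*)^{1/2}$. If $M\ge0$ and $M\ne0$, then
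$$\mathbb P(XMX^*\le c\operatorname{tr}M)\le C\exp(-c\operatorname{tr}M/\|M\|).\tag{4}$$

*Proof.* Expanding the square gives (2). Expansion also gives $\|\sum a_jX_j\|_4^2\le C\sum|a_j|^2$. Applying this twice gives the bilinear bound. Together with Burkholder's inequality, it also bounds the $L^4$ norm of the off-diagonal part of $\xi$ by $C(\operatorname{tr}M^2)^{1/2}$.

For the diagonal part, split $T_j=M_{jj}(|X_j|^2-1)$ according to whether $|T_j|\le1$, and center both pieces. Use Rosenthal's third-moment inequality for the small pieces and the variance for the large pieces. This gives
$$\mathbb E\varphi\Big(\sum T_j\Big)\le C\Big(\sum\mathbb ET_j^2\Big)^{3/2}+C\sum\mathbb E\varphi(T_j).$$
Since $\varphi(T_j)\le(1+n|M_{jj}|)^3\big(\varphi(|X_j|^2/n)+n^{-3}\big)$, we obtain (3).

For (4), we may assume that $\operatorname{tr}M/\|M\|$ is large. Let $\chi$ be the difference of two independent copies of $X$. Then
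$$\mathbb P(\|XM^{1/2}\|\le t)^2\le\mathbb P(\|\chi M^{1/2}\|\le2t).$$
Let $J=\{j:1\le|\chi_j|\le C_0\}$. By the Paley–Zygmund and Markov inequalities, each $j$ lies in $J$ with probability at least $c$ if $C_0$ is large. Chernoff's bound gives $\sum_{j\in J}M_{jj}\ge c\operatorname{tr}M$, except with probability $e^{-c\operatorname{tr}M/\|M\|}$.

Multiply the $\chi_j$ by independent random signs, which preserves their law. Condition on everything except the signs in $J$. Then $\|\chi M^{1/2}\|$ is a convex, $C_0\|M\|^{1/2}$-Lipschitz function of those signs, and its mean square is at least $\sum_{j\in J}M_{jj}$. Talagrand's convex concentration inequality gives (4). ∎

## 3. A local law under four moments

In this section $Z=(\sqrt{w_{ij}}X_{ij})$ is $k\times n$, with $0\le k\le n$. We assume that a number $w$ satisfies one of the following.

* **(a)** $w_{ij}\asymp w$ and $c/n\le w\le Cn$.
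* **(b)** $w=1/n$ and $0\le w_{ij}\le Cw$.

Let $p,q,F$ be given by (1). Put
$$P=(I+ZZ^*)^{-1},\qquad Q=(I+Z^*Z)^{-1},\qquad u_i=P_{ii}/p_i,\qquad v_j=Q_{jj}/q_j,$$
$$d=n-k,\quad \ell=\sqrt{n/w},\quad \mu=d+\ell,\quad \bar p=\frac1{w\mu},\quad\bar q=\frac\mu n,\quad \tau=\mu^{-3/2}+\frac\omega n .$$
Then $c\le\ell\le\mu\le Cn$, $\bar p\le\bar q$, and
$$\operatorname{tr}Q-\operatorname{tr}P=d=\sum q_j-\sum p_i.\tag{5}$$
Moreover,
$$p_i\asymp\bar p,\qquad q_j\asymp\bar q,\qquad F_{ij}\le C/n,\qquad\text{and }F_{ij}\asymp1/n\text{ in case (a)}.\tag{6}$$

This is immediate in case (b). In case (a), put $b=\sum q_j$. The bound $q_j\ge(1+Cwn)^{-1}$ gives $wb\ge c$, so (1) gives $p_i\asymp1/(wb)$ and $q_j\asymp b/n$. By (5), $b\asymp d+k/(wb)$. If $k\ge n/2$, this implies $b\asymp\mu$. If $k<n/2$, both $b$ and $\mu$ are of order $n$. This proves (6).

Call a random variable $U$ *tame* if for every $r\ge1$ there is a constant $C_r$, uniform in the data, such that
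$$\|(|U|-C_r)_+\|_r\le C_r\mu^{-2}.$$
Tame variables have bounded moments. The class is closed under sums, products, averages and domination. We will use the following rule:
$$U,U'\text{ tame and }|U'|\le|U||T|\quad\Longrightarrow\quad\|U'\|_r\le C_r'(\|T\|_r+\mu^{-2}).\tag{7}$$
It follows from Hölder's inequality and the bound $|U'|\le(C_{2r}+1)|T|+|U'|(|U|-C_{2r})_+$.

**Proposition 4.** The variables $u_i,v_j$ are tame. For deterministic real $b_j$ with $|b_j|\le1$,
$$\mathbb E(u_i-1)^4+\mathbb E(v_j-1)^4\le C\tau,\qquad \mathbb E\Big|\frac1n\sum_jb_j(v_j-1)\Big|^2\le C\tau .$$

Write $z_i$ for the rows of $Z$ and $z^j$ for its columns. Superscripts $(i)$ and $[j]$ denote deletion of a row and of a column. The Schur complement formula gives
$$1/P_{ii}=1+z_iQ^{(i)}z_i^*,\qquad 1/Q_{jj}=1+(z^j)^*P^{[j]}z^j.\tag{8}$$
By interlacing and (5), one deletion changes each of $\operatorname{tr}P$ and $\operatorname{tr}Q$ by at most 1. A *minor* is obtained by deleting at most two rows and at most two columns. Its resolvents are denoted $P',Q'$.

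### 3.1 A priori bounds

**Lemma 5.** For every minor, $P'_{ii}/\bar p$ and $Q'_{jj}/\bar q$ are tame.

*Proof.* Case (b) is trivial, so assume (a). For $t\ge1$, let $P_t,Q_t$ be the resolvents of $Z/t$. Then $P\le P_t\le I$ and $Q\le Q_t\le I$, and likewise for minors. Fix $C_1$ with $\ell\le C_1n$. We first show that
$$\mathbb P(\operatorname{tr}Q_t\le ct\ell)\le Ce^{-ct\ell}\qquad\text{if }t\ell\le C_1n.\tag{9}$$

Let $l=\lfloor c_0t\ell\rfloor$, where $c_0$ is small. Then $l\le n/4$, and we may assume $l\ge1$. On the event $\{\operatorname{tr}Q_t\le l\}$, at least $n/2$ indices satisfy $(Q_t)_{jj}\le2l/n$. By (8), (5) and monotonicity under column deletion, every $l$-subset $J$ of these indices satisfies
$$\operatorname{tr}P_t^{[J]}\le2l,\qquad t^{-2}(z^j)^*P_t^{[J]}z^j\ge \frac n{4l}\quad\text{for all }j\in J.$$
Such subsets form a fraction at least $4^{-l}$ of all $l$-subsets.

Now fix $J$ and condition on the columns outside $J$. The $l$ quadratic forms become independent. By Markov's inequality, the displayed event has probability at most
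$$\big(Cwl^2/(nt^2)\big)^l\le(Cc_0^2)^l\le8^{-l}.$$
Averaging over $J$ gives $\mathbb P(\operatorname{tr}Q_t\le l)\le2^{-l}$, which proves (9).

*Rows.* Suppose $t\ell\le C_1n$. Use $\operatorname{tr}Q_t\ge d$ if $d\ge t\ell$, and use (9) otherwise. In both cases $\operatorname{tr}Q_t\ge c(d+t\ell)$, except with probability $Ce^{-c(d+t\ell)}$. After adjusting constants, the same holds after five deletions. By (8) and (4),
$$\mathbb P(P'_{ii}>Ct^2\bar p)\le Ce^{-c(d+t\ell)}\le Ce^{-c(\mu+t)}.$$
If $t\ell>C_1n$, this bound is trivial, because $t^2\bar p=t^2\ell^2/(n\mu)\ge c$.

*Columns.* Given $s\ge1$, choose $t$ with $t\ell=C_2s\mu$, where $C_2$ is a large constant. If $t\ell\le C_1n$, then (9) gives $\operatorname{tr}P_t=\operatorname{tr}Q_t-d\ge ct\ell$, except with probability $Ce^{-ct\ell}$. Again this survives five deletions. Since $t^2/(wt\ell)=t\ell/n$, formulas (8) and (4) give
$$\mathbb P(Q'_{jj}>Cs\bar q)\le Ce^{-cs\mu}\le Ce^{-c(\mu+s)}.$$
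If $t\ell>C_1n$, then $s\bar q\ge c$ and the bound is trivial. Integrating the two tail bounds proves the lemma. ∎

**Lemma 6.** Every minor satisfies $\|\operatorname{tr}Q'^2\|_2\le C(n\bar q)^2/\mu$. A minor obtained by deleting only columns satisfies $\|\operatorname{tr}P'^2\|_2\le C(n\bar p)^2/\mu$. If it is obtained by deleting at most one column, then
$$\|\operatorname{tr}(P'^{[j]}-P')\|_2\le Cn\bar p/\mu .$$

*Proof.* The first claim follows from $Q'^2\le Q'$ and Lemma 5. We now drop the primes. For $i\neq i'$, the $2\times2$ Schur formula gives
$$P_{ii'}=-P_{ii}P^{(i)}_{i'i'}\,z_iQ^{(ii')}z_{i'}^* .$$
The variable $P_{ii'}/\bar p$ is tame, since $|P_{ii'}|^2\le P_{ii}P_{i'i'}$. Rule (7) and the bilinear bound give
$$\|P_{ii'}/\bar p\|_4\le C(\bar pw\sqrt\mu+\mu^{-2})\le C\mu^{-1/2}.$$
Summing over all entries gives $\|\operatorname{tr}P^2\|_2\le C\bar p^2(n+n^2/\mu)$, which is the second claim.

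Finally,
$$\frac{\operatorname{tr}(P^{[j]}-P)}{n\bar p}=\frac{Q_{jj}}{\bar q}\cdot\frac{\bar q}{n\bar p}(z^j)^*(P^{[j]})^2z^j .$$
The left side and $Q_{jj}/\bar q$ are tame. By the second claim, the remaining factor has $L^2$ norm at most $C\bar qwn\bar p/\mu=C/\mu$. Apply (7). ∎

The row analogue of the last bound is deterministic: $\operatorname{tr}(Q'^{(i)}-Q')\le1=n\bar q/\mu$.

### 3.2 Stability

For a vector $x$, write $|x|_1=n^{-1}\sum|x_i|$.

**Lemma 7.** Let $u=1+x$ and $v=1+y$ be any positive vectors with $|u|_1+|v|_1\le U$ and $\sum p_ix_i=\sum q_jy_j$. Put
$$\varepsilon_i=u_i\big(1+(Fy)_i\big)-1,\qquad\tilde\varepsilon_j=v_j\big(1+(F^Tx)_j\big)-1,\qquad\delta=|\varepsilon|_1+|\tilde\varepsilon|_1 .$$
Then $h:=|x|_1+|y|_1\le C_U\delta$.

*Proof.* For any signs $a_i,b_j\in\{\pm1\}$,
$$\sum a_i\varepsilon_i+\sum b_j\tilde\varepsilon_j=\sum a_ip_ix_i+\sum b_jq_jy_j+\sum_{i,j}F_{ij}(a_i+b_j)(u_iv_j-1).\tag{10}$$
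If we take the signs of $x_i$ and $y_j$, every term on the right is nonnegative. Hence $\bar q|y|_1\le C\delta$. Also $x_i=\varepsilon_i-u_i(Fy)_i$, so $|x|_1\le\delta+CU|y|_1$. This proves the lemma when $\bar q\ge c_1$, for any fixed $c_1>0$, and in particular in case (b). The lemma is also trivial if $\delta\ge c_1$, because $h\le U+2$.

It remains to treat case (a) with $\bar q,\delta<c_1$. We choose $c_1=c_1(U)$ small, so that $k\ge n/2$ and $\delta'=\delta+\bar qh$ is small.

Let $\theta$ be a median of the $v_j$, and put $u'=\theta u$ and $v'=v/\theta$. Choose signs with $a_i(u_i'-1)\ge0$ and $b_j(v'_j-1)\ge0$, so that each sign is taken by at least $\lfloor n/2\rfloor$ of the $b_j$. When $a_i=b_j$, we have $a_i(u_iv_j-1)\ge|u_i'-1|$. Since $F_{ij}\ge c/n$ and $\bar p\le\bar q$, identity (10) gives $|u'-1|_1\le C\delta'$.

Next,
$$\tilde\varepsilon_j-q_jy_j=(v_j'-1)(F^Tu')_j+\big(F^T(u'-1)\big)_j ,$$
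and $(F^Tu')_j\ge c|u'|_1\ge c$. Hence $|v'-1|_1\le C\delta'$.

The constraint $\sum p_ix_i=\sum q_jy_j$ now shows that
$$\theta^{-1}(1+O(\delta'))-1\qquad\text{and}\qquad\theta(1+O(\delta'))-1$$
have the same sign. Thus $\theta=1+O(\delta')$. Consequently $h\le C\delta+C\bar qh$, and the last term can be absorbed. ∎

Apply the lemma to $(1+tx,1+ty)$ and let $t\to0$. On the hyperplane $\sum p_ix_i=\sum q_jy_j$ we obtain
$$|x|_1+|y|_1\le C\big(|x+Fy|_1+|y+F^Tx|_1\big).$$
By the Hahn–Banach theorem, for any real $b_j$ with $|b_j|\le1$ there are deterministic numbers $|a_i|,|\tilde a_j|\le C$ such that, on this hyperplane,
$$\sum b_jy_j=\sum a_i(x+Fy)_i+\sum\tilde a_j(y+F^Tx)_j.\tag{11}$$

### 3.3 Proof of Proposition 4

Tameness follows from Lemma 5 and (6). Put $x=u-1$ and $y=v-1$. By (5), they lie on the hyperplane of Lemma 7. By (8),
$$1/u_i=1+\zeta_i,\qquad\zeta_i=(Fy)_i+\xi_i+r_i,$$
where
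$$\xi_i=p_i\Big(z_iQ^{(i)}z_i^*-\sum_jw_{ij}Q^{(i)}_{jj}\Big),\qquad r_i=p_i\sum_jw_{ij}(Q^{(i)}-Q)_{jj}\ge0 .$$
Let $\xi_i^{(i')}$ be $\xi_i$ with $Q^{(i)}$ replaced by $Q^{(ii')}$. We have $p_iw_{ij}\le C/(n\bar q)$. The Hilbert–Schmidt norm of a positive matrix is at most its trace. Lemmas 3, 5 and 6 therefore give
$$\mathbb E\xi_i^2\le\frac C\mu,\qquad\mathbb E\varphi(\xi_i)\le C\tau,\qquad \mathbb Er_i^2+\mathbb E(\xi_i-\xi_i^{(i')})^2\le\frac C{\mu^2}.$$
Since $q_jw_{ij}\le C/(n\bar p)$, the same lemmas give the same bounds for the corresponding column quantities. The rest of the argument is symmetric, so we write it for rows.

*Entrywise bounds.* The variable $\varepsilon_i$ of Lemma 7 is tame by its definition, and it equals $-u_i(\xi_i+r_i)$. Hence
$$|\varepsilon_i|\le(u_i+|\varepsilon_i|)\min(1,|\xi_i|+r_i).$$
Rule (7) gives $\mathbb E\varepsilon_i^4\le C\tau$, and so $\mathbb E\delta^4\le C\tau$.

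Let $C_8$ be the tameness constant of $|u|_1+|v|_1$ for $r=8$. Lemma 7, with $U=C_8+1$, gives
$$h\le C\delta+h\,(|u|_1+|v|_1-C_8)_+ .$$
Thus $\mathbb Eh^4\le C\tau$. Since $|(Fy)_i|\le Ch$ and $x_i=\varepsilon_i-u_i(Fy)_i$, another use of (7) gives $\mathbb Ex_i^4\le C\tau$.

*Averaged bound.* From $(1+x_i)(1+\zeta_i)=1$ we get
$$(x+Fy)_i=-\xi_i-r_i-x_i\zeta_i.$$
If $|\zeta_i|>1$, then $\zeta_i>1$ and $|x_i|\le1$. Therefore, in all cases,
$$(x_i\zeta_i)^2\le x_i^4+\min(\zeta_i^2,\zeta_i^4)\le x_i^4+C\big(h^4+\varphi(\xi_i)+r_i^2\big).$$
The right side has expectation at most $C\tau$.

For $i\ne i'$, the variable $\xi_i^{(i')}$ does not depend on row $i'$, while $\xi_{i'}$ and $\xi_{i'}^{(i)}$ have mean zero with respect to that row. The same holds with $i$ and $i'$ exchanged. Hence
$$\mathbb E\xi_i\xi_{i'}=\mathbb E(\xi_i-\xi_i^{(i')})(\xi_{i'}-\xi_{i'}^{(i)})=O(\mu^{-2}).$$
It follows that $\mathbb E|n^{-1}\sum a_i\xi_i|^2\le C/(n\mu)+C/\mu^2\le C\tau$. Substitution in (11) completes the proof. ∎

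## 4. Proof of Theorem 1 for $\rho\ge n^{-2}$

From now on, $p,q,F$ are those of Section 1.2. Applying (6) to $Y/\sqrt\rho$ gives
$$p_i\asymp n\rho/m,\qquad q_j\asymp m/n,\qquad F_{ij}\le C/n,$$
with $F_{ij}\asymp1/n$ under (A).

### 4.1 The size of the variance

Let $\sigma_1\ge\sigma_2\ge\cdots$ be the singular values of $F$. Then $\sum\sigma_l^2\le C$ and $\sigma_1\ge n^{-1}\sum F_{ij}\ge c$. Since $\kappa_{ij}\ge-2/\beta$,
$$\Theta^2\ge\frac2\beta\Big(\mathcal V-\sum\sigma_l^2\Big)\ge\frac{\sigma_1^4}2\ge c.$$

Under (B), $\sigma_1\le1-c$ and $m\asymp n$. Under (A), consider the quadratic form
$$\|a\|^2+\|b\|^2-2a^TFb=\sum p_ia_i^2+\sum q_jb_j^2+\sum F_{ij}(a_i-b_j)^2 .$$
Its two smallest eigenvalues are $1-\sigma_1$ and $1-\sigma_2$. If $\bar b$ is the mean of the $b_j$, the form is at least
$$c\frac mn\|b\|^2+c\sum(a_i-\bar b)^2+c\sum(b_j-\bar b)^2 .$$
This gives $1-\sigma_1\ge cm/n$. Restricting to $\bar b=0$ gives $1-\sigma_2\ge c$. Testing on the all-ones vector gives $1-\sigma_1\le Cm/n$.

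Thus $\mathcal V=\log(n/m)+O(1)$ in both cases. This proves part 1, whose statement depends only on $\hat\rho$.

### 4.2 An exact identity

Let $Y_k,X_k,F_k$ denote the $k$-th rows. Subscripts $<k$ and $\le k$ denote the first $k-1$ and the first $k$ rows. Put
$$D_k=\operatorname{diag}(s_{k1},\dots,s_{kn}),\qquad H_k=\sum_{i\le k}Y_i^*Y_i,\qquad \Lambda_k=\rho I+\sum_{i>k}p_iD_i,$$
and let $L_k=\log\det(H_k+\Lambda_k)$. By (1), $\Lambda_0=\operatorname{diag}(\rho/q_j)$. Thus
$$L_0=n\log\rho-\sum\log q_j,\qquad L_N=L(\rho)+(n-N)\log\rho.$$
Define
$$M_k=p_kD_k^{1/2}(H_{k-1}+\Lambda_k)^{-1}D_k^{1/2},$$
$$e_k=\operatorname{tr}M_k-(1-p_k),\qquad\xi_k=X_kM_kX_k^*-\operatorname{tr}M_k .$$
The $\xi_k$ are martingale differences for the filtration generated by the rows. Comparing both $L_k$ and $L_{k-1}$ with $\log\det(H_{k-1}+\Lambda_k)$ gives
$$L_k-L_{k-1}=-\log p_k+\log(1+e_k+\xi_k)-\log\det(I+M_k).$$
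Summing over $k$, we obtain
$$L(\rho)-V=\sum_{k=1}^N\Big[\log(1+e_k+\xi_k)-e_k+\operatorname{tr}M_k-\log\det(I+M_k)\Big].\tag{12}$$

### 4.3 Estimates for one step

Put
$$m_k=m+N-k,\qquad\tau_k=m_k^{-3/2}+\omega/n,\qquad\gamma_k=F_k(I-F_{<k}^TF_{<k})^{-1}F_k^T.$$
Note that $\tau_k\le C/m_k$.

**Lemma 8.** For $1\le k\le N$,
$$\mathbb E\xi_k^2\le C/m_k,\qquad \mathbb E\Big[e_k^2+\varphi(\xi_k)+\operatorname{tr}M_k^3+\Big(\frac1{1+e_k+\xi_k}-1\Big)^4\Big]\le C\tau_k,\tag{13}$$
$$\mathbb E|\operatorname{tr}M_k^2-\gamma_k|+\mathbb E\sum_j|(M_k)_{jj}^2-F_{kj}^2|\le Cm_k^{-5/4},\qquad 0\le\gamma_k\le\frac C{m_k+C}.\tag{14}$$

*Proof.* **Step 1: applying the local law.** For $-1\le t\le m_k$, put
$$\Lambda(t)=\Lambda_{k-1}+tp_kD_k,\qquad B(t)=p_kD_k\Lambda(t)^{-1},$$
$$M(t)=p_kD_k^{1/2}(H_{k-1}+\Lambda(t))^{-1}D_k^{1/2}.$$
Thus $\Lambda(-1)=\Lambda_k$ and $M(-1)=M_k$. We have $p_is_{ij}\le C\rho/m$, with a matching lower bound under (A). In both cases the diagonal entries of $\Lambda(t)$ are therefore of order $\lambda_k=\rho m_k/m$, and $\|B(t)\|\le C/m_k$.

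Proposition 4 applies to $Z=Y_{<k}\Lambda(t)^{-1/2}$ and to $Z=Y_{\le k}\Lambda_k^{-1/2}$, with $\mu\asymp m_k$. Under (B) this is immediate. Under (A), take $w=1/(n\lambda_k)$ and use
$$n^{-2}\le\lambda_k\le C,\qquad n\sqrt\rho\le n\sqrt{\lambda_k}\le m_k=n-k+n\sqrt\rho .$$

For $Z=Y_{\le k}\Lambda_k^{-1/2}$, substitution shows that the solution of (1) is
$$(p_i)_{i\le k},\qquad\big((\Lambda_k)_{jj}\,q_j/\rho\big)_{j\le n}.\tag{15}$$
For this matrix, (8) gives $u_k=1/(1+e_k+\xi_k)$. This proves the bound on the last term in (13).

For $Z=Y_{<k}\Lambda(t)^{-1/2}$, denote the solution of (1) by $p(t),q(t)$. We have $M(t)=B(t)^{1/2}QB(t)^{1/2}$. Hence $\|M(t)\|\le\|B(t)\|$ and
$$M(t)_{jj}=g_j(t)v_j,\qquad g_j(t):=B(t)_{jj}q_j(t)\le C/n .$$
By (15) with $k-1$ in place of $k$, $g_j(0)=F_{kj}$.

Let $f(t)=\operatorname{tr}M(t)$ and $g(t)=\sum_jg_j(t)$, so that $g(0)=1-p_k$. By Proposition 4, $f(t)$ and $nM(t)_{jj}$ have bounded moments, and
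$$\|f(t)-g(t)\|_2\le C\tau_k^{1/2},\qquad\mathbb E\sum_j|M(0)_{jj}-F_{kj}|\le C\tau_k^{1/4}.\tag{16}$$
Differentiation gives $M'(t)=-M(t)^2$. Thus $M(t)$ is decreasing, and
$$0\le-f'=\operatorname{tr}M^2\le\|B\|f,\qquad0\le f''=2\operatorname{tr}M^3\le2\|B\|^2f.\tag{17}$$
In particular,
$$\sum_j|(M_k-M(0))_{jj}|=f(-1)-f(0)\le Cf(-1)/m_k.$$
Since $e_k=f(-1)-g(0)$, these estimates and Lemma 3 prove the rest of (13). They also prove the bound on the diagonal sum in (14), because $(M_k)_{jj}+F_{kj}\le C/m_k$.

**Step 2: the function $g$ inherits (17).** Keep $n$ and $k$ fixed. Replace every row and column index by $R$ copies. Use Gaussian entries of variance $s_{ij}/R$, and repeat the diagonal entries of $\Lambda(t)$ and $p_kD_k$ without rescaling. The solution of (1) for the enlarged matrix is the old solution repeated.

Let $f_R$ be the corresponding trace. Case (b) of Proposition 4, with constants now depending on $n$, gives $R^{-1}\mathbb Ef_R(t)\to g(t)$ as $R\to\infty$. Each $f_R$ satisfies (17) with the same value of $\|B(t)\|$. Pass to the limit in first and second differences. Since $g$ is smooth and $g(0)\le1$, we obtain
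$$0\le g''\le \frac C{m_k^2}\ \text{ on }[0,m_k],\qquad 0\le-g'(0)\le\|B(0)\|\le\frac C{m_k+C}.\tag{18}$$
The last inequality uses $B(0)=B(-1)(I+B(-1))^{-1}$.

**Step 3: computing $g'(0)$.** With $r_j(t)=q_j(t)/\Lambda(t)_{jj}$, system (1) reads
$$\frac1{p_i(t)}=1+\sum_js_{ij}r_j(t),\qquad\frac1{r_j(t)}=\Lambda(t)_{jj}+\sum_{i<k}s_{ij}p_i(t).$$
Let $a$ and $b$ be the logarithmic derivatives of $p(t)$ and $r(t)$ at $0$. Then
$$a=-F_{<k}b,\qquad b=-F_k^T-F_{<k}^Ta.$$
Therefore $g'(0)=F_kb=-\gamma_k$, and (18) gives the stated bound on $\gamma_k$.

Finally, compare $f'(-1)$ and $g'(0)$ with their difference quotients on $[0,t]$. By (16)–(18),
$$\mathbb E|\operatorname{tr}M_k^2-\gamma_k|=\mathbb E|f'(-1)-g'(0)|\le C\Big(\frac{\tau_k^{1/2}}t+\frac{1+t}{m_k^2}\Big).$$
Taking $t=m_k^{3/4}$ finishes the proof. ∎

### 4.4 Summation

Put $\eta=m^{-1/4}+\omega^{1/2}\le C$. Then $\sum\tau_k\le C\eta^2$ and $\sum m_k^{-5/4}\le C\eta$.

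The rank-one determinant formula gives
$$\det(I-F_{\le k}^TF_{\le k})=(1-\gamma_k)\det(I-F_{<k}^TF_{<k}).$$
By (14), $\mathcal V=-\sum\log(1-\gamma_k)=\sum\gamma_k+O(1/m)$. Let $\alpha_k$ be the conditional variance of $\xi_k$ given the preceding rows. Formulas (2) and (14) give
$$\Big\|\sum\operatorname{tr}M_k^2-\mathcal V\Big\|_1+\Big\|\sum\alpha_k-\Theta^2\Big\|_1\le C\eta.\tag{19}$$

Split $\xi_k^2$ according to whether $|\xi_k|\le1$, and center both pieces conditionally. Use martingale orthogonality for the first piece and the triangle inequality for the second. This gives
$$\Big\|\sum(\xi_k^2-\alpha_k)\Big\|_1\le\Big(\sum\mathbb E\varphi(\xi_k)\Big)^{1/2}+2\sum\mathbb E\varphi(\xi_k)\le C\eta.$$
Also, by (13),
$$\sum\mathbb E|e_k\xi_k|\le C\sum\Big(m_k^{-5/4}+\sqrt{\frac\omega{nm_k}}\Big)\le C\eta.$$

For $\zeta>-1$ and $M\ge0$, we have the elementary bounds
$$\Big|\log(1+\zeta)-\zeta+\frac{\zeta^2}2\Big|\le C\varphi(\zeta)+C\Big(\frac1{1+\zeta}-1\Big)^4,$$
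$$\Big|\operatorname{tr}M-\log\det(I+M)-\frac12\operatorname{tr}M^2\Big|\le\operatorname{tr}M^3 .$$
Insert them in (12) with $\zeta=e_k+\xi_k$. By (13), the $k$-th summand equals
$$\xi_k-\tfrac12\xi_k^2-e_k\xi_k+\tfrac12\operatorname{tr}M_k^2$$
up to an error of $L^1$ norm $O(\tau_k)$. The preceding estimates therefore give
$$\Big\|L(\rho)-V-\mathcal B-\sum_{k=1}^N\xi_k\Big\|_1\le C\eta.\tag{20}$$
Taking expectations proves part 3.

Under either hypothesis of part 2, $\eta/\Theta\to0$. Indeed, if $m/n\to0$, then $\Theta\to\infty$. If $\omega\to0$, use $\Theta\ge c$ when $m\ge\sqrt n$, and $\Theta^2\ge c\log n$ otherwise.

By (19), $\Theta^{-2}\sum\alpha_k\to1$ in probability. For every $\epsilon>0$,
$$\Theta^{-2}\sum\mathbb E\big[\xi_k^2\mathbf 1_{|\xi_k|>\epsilon\Theta}\big]\le\frac{\sum\mathbb E\varphi(\xi_k)}{\Theta^2\min(1,\epsilon\Theta)}\le\frac{C\eta^2}{\Theta^2\min(1,\epsilon\Theta)}\longrightarrow0.$$
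These are the two hypotheses of the martingale CLT [15, Theorem 35.12]. Together with (20), it proves part 2 for $\rho\ge n^{-2}$.

## 5. Proof of Theorem 1 for $0\le\rho<n^{-2}$

Here (A) holds and $m=n-N+1$. Put $\rho_0=n^{-2}$. By Section 4, it suffices to prove that $(L(\rho_0)-L(\rho))/\Theta\to0$ in probability.

Let $P(s)=s(YY^*+s)^{-1}$, and let $\nu$ be the smallest eigenvalue of $YY^*$. For $t\ge0$ we have $\log(1+t)\le\frac{2t}{1+t}(1+\log(1+t))$. Hence
$$0\le L(\rho_0)-L(\rho)\le L(\rho_0)-L(0)\le2\operatorname{tr}P(\rho_0)\big(1+\log(1+\rho_0/\nu)\big).\tag{21}$$
Lemma 5 gives $\|P(\rho_0)_{ii}\|_2\le C/(nm)$, so $\mathbb E\operatorname{tr}P(\rho_0)\le C/m$. By passing to subsequences, we may assume that $m\to\infty$ or that $m$ is bounded.

If $m\to\infty$, then $\operatorname{tr}P(\rho_0)\to0$ in probability. This forces $\nu>\rho_0$ with probability tending to one, so the right side of (21) tends to zero in probability.

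If $m$ is bounded, then $\Theta\to\infty$. It is then enough to show that $\rho_0/\nu$ is asymptotically tight. Fix $i$. Choose a unit vector $z$ in the kernel of $Y^{(i)}$, as a measurable function of $Y^{(i)}$. For every $s>0$,
$$zz^*\le s\big(Y^{(i)*}Y^{(i)}+s\big)^{-1}.$$
Taking $s=\rho_0$ and using Lemma 5 gives $\mathbb E\sum_j|z_j|^3=O(n^{-1/2})$. By (8), we also have $P(s)_{ii}\le s/|Y_iz|^2$.

Given $z$, either the real or the imaginary part of $\sqrt n\,Y_iz$ has variance at least $1/(2K)$. The Berry–Esseen theorem therefore gives, for $0<\epsilon<1$,
$$\mathbb P(n|Y_iz|^2\le\epsilon)\le C\sqrt\epsilon+O(n^{-1/2}).$$
Off this event, $P(\epsilon^2\rho_0)_{ii}\le\epsilon/n$. On it, use $P(\epsilon^2\rho_0)_{ii}\le P(\rho_0)_{ii}$ and the Cauchy–Schwarz inequality. Summing over $i$,
$$\mathbb P(\nu\le\epsilon^2\rho_0)\le2\,\mathbb E\operatorname{tr}P(\epsilon^2\rho_0)\le C\epsilon^{1/4}+O(n^{-1/4}).$$
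This is the required tightness. In both cases, the event $L(\rho)=-\infty$ has probability tending to zero. Theorem 1 is proved. ∎

## 6. Proof of Theorem 2

We need a weak form of McCullagh's estimate for permanents [16]. We include a proof. It starts from a rook-polynomial identity of the kind also used in [17].

**Lemma 9.** If $S$ is doubly stochastic with entries of order $1/n$, then $\operatorname{per}S\asymp n!/n^n$.

*Proof.* Let $J$ be the matrix with all entries $1/n$. Fix a constant $\theta\in(0,1/2]$ such that $S'=S-\theta J$ has nonnegative entries. Let $r_l$ be the sum of the $l\times l$ subpermanents of $S'$, with $r_0=1$. Let $G$ be a real Gaussian matrix with variance profile $S'$. By the Cauchy–Binet formula,
$$\mathcal Z_S(\rho):=\mathbb E\det(GG^T+\rho)=\sum_l r_{n-l}\,\rho^l.$$
Expanding the permanent of $S'+\theta J$ gives
$$\operatorname{per}S=\sum_l l!\,(\theta/n)^lr_{n-l}=\frac n\theta\int_0^\infty h_S(\rho)\,d\rho,\qquad h_S(\rho)=e^{-n\rho/\theta}\mathcal Z_S(\rho).$$
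By the Heilmann–Lieb theorem [18], the matching polynomial $\mathcal Z_S$ has only real nonpositive zeros. Hence $h_S$ is log-concave on $(0,\infty)$.

For $\rho\in\mathcal I=[\theta^2/2,2\theta^2]$, the function $\log\det(GG^T+\rho)$ is $C$-Lipschitz in the standardized entries. Indeed, its gradient in $G$ has Hilbert–Schmidt norm at most $\sqrt{n/\rho}$, and the variances are $O(1/n)$. Gaussian concentration and Theorem 1 under (B) give
$$\log\mathcal Z_S(\rho)=\mathbb E\log\det(GG^T+\rho)+O(1)=V+O(1).$$

All row and column sums of $S'$ equal $1-\theta$. Thus $p_i=q_j=p$, where $1-p=(1-\theta)p^2/\rho$. It follows that $\log h_S=n\Psi+O(1)$ on $\mathcal I$, where
$$\Psi(\rho)=\log(\rho/p^2)-(1-p)-\rho/\theta$$
depends on neither $S$ nor $n$. The derivative $\Psi'=p/\rho-1/\theta$ is strictly decreasing and vanishes at $\rho=\theta^2$. So at each endpoint of $\mathcal I$ we have $h_S\le e^{-cn}h_S(\theta^2)$. Log-concavity then gives $\int_0^\infty h_S\asymp\int_{\mathcal I}h_S$.

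The same argument applies to $S=J$, and $h_S\asymp h_J$ on $\mathcal I$. Hence $\operatorname{per}S\asymp\operatorname{per}J=n!/n^n$. ∎

*Proof of Theorem 2.* By Sinkhorn's theorem, there are positive $a_i,b_j$ such that $s_{ij}=a_i\Gamma_{ij}b_j$ defines a doubly stochastic matrix $S$. Since $a_i^{-1}=\sum_j\Gamma_{ij}b_j$, the $a_i$ are comparable to one another. So are the $b_j$. Hence $s_{ij}\asymp1/n$.

The matrix $Y_{ij}=\sqrt{a_ib_j}\,W_{ij}$ satisfies (A), with a larger $K$, and
$$\frac{|\det W|^2}{\operatorname{per}\Gamma}=\frac{|\det Y|^2}{\operatorname{per}S}.$$

Apply Theorem 1 with $\rho=0$ and $N=n$, so that $m=1$. The solution of (1) is $p_i=q_j=p$, where $n^2p^2=1-p$. Therefore
$$V=-n\log(1-p)-n(1-p)=-n+O(1).$$
By Section 4.1, $\mathcal V=\log n+O(1)$ and $\Theta^2=\frac2\beta\log n+O(1)$. Lemma 9 and Stirling's formula now give
$$V+\mathcal B=-n+\Big(\frac12-\frac1\beta\Big)\log n+O(1)=\log\operatorname{per}S-\frac1\beta\log n+O(1).$$
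Since $m/n\to0$, part 2 of Theorem 1 applies without any condition on $\omega$. This proves Theorem 2. ∎
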